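# A short proof that the four triangulations of the hypersimplex coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Postnikov proved that Stanley's triangulation, Sturmfels' triangulation, the alcove triangulation and the circuit triangulation of the hypersimplex are identical. We give a self-contained proof of about one page. Instead of comparing the constructions in pairs, we reduce each to one normal form: a decreasing chain of lattice points in a unit cube. The triangulation theorems of Stanley and Sturmfels are consequences of the argument, not inputs to it. The same argument covers all alcoved polytopes of type A.

## 1. The theorem

Fix integers $0<k<n$. Put $d=n-1$ and $[m]=\{1,\dots,m\}$. The *hypersimplex* is
$$\Delta=H\cap[0,1]^n,\qquad H=\{x\in\mathbb R^n: x_1+\dots+x_n=k\}.$$
Its lattice points are the indicator vectors of the $k$-subsets of $[n]$.

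As coordinates on $H$ we use the partial sums
$$z_i=x_1+\dots+x_i\qquad(i\in[d]).$$
The 0th coordinate of any vector is $0$ by convention. Since $x_i=z_i-z_{i-1}$ for $i\le d$ and $x_n=k-z_d$, this identifies $H$ with $\mathbb R^d$ and $H\cap\mathbb Z^n$ with $\mathbb Z^d$. The unit cube in the variables $x_1,\dots,x_d$ and the hypersimplex become
$$C=\{z: 0\le z_i-z_{i-1}\le 1\text{ for } i\in[d]\},\qquad \Delta=\{z\in C: k-1\le z_d\le k\}.$$
The indicator vector of a $k$-subset $I$ becomes the point $z(I)$ with
$$z(I)_m=\#\{i\in I: i\le m\}.$$

Lam and Postnikov [LP, §2] consider four families.

**Alcove simplices.** The *walls* are the hyperplanes $z_i-z_j=c$ with $0\le i<j\le d$ and $c\in\mathbb Z$. The *alcoves* are the connected components of the complement of the walls. A polytope is *alcoved* if it is an intersection of half-spaces bounded by walls, as $\Delta$ is. The alcove simplices are the closures of the alcoves contained in $\Delta$.

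**Stanley simplices.** For a permutation $w=w_1\cdots w_d\in S_d$ let
$$\nabla_w=\{y\in\mathbb R^d: 0<y_{w_1}<\dots<y_{w_d}<1\}.$$
Stanley's map $\psi:C\to[0,1)^d$ takes the fractional part of each $z_i$. The Stanley simplices are the closures of the sets $\psi^{-1}(\nabla_w)$ for which $w^{-1}$ has exactly $k-1$ descents. (A descent of $u$ is an index $i$ with $u(i)>u(i+1)$.)

**Circuit simplices.** Form a directed graph on the lattice points of $\Delta$. An edge labelled $i\in[n]$ decreases $x_i$ by $1$ and increases $x_{i+1}$ by $1$, where $x_{n+1}=x_1$. A *minimal circuit* is a directed cycle of least possible length. The circuit simplices are the convex hulls of the minimal circuits.

**Sturmfels simplices.** A pair $(I,J)$, with elements $i_1\le\dots\le i_k$ and $j_1\le\dots\le j_k$, is *sorted* if
$$i_1\le j_1\le i_2\le j_2\le\dots\le i_k\le j_k .$$
A sequence $I_1,\dots,I_r$ of distinct $k$-subsets is a *sorted collection* if $(I_s,I_t)$ is sorted whenever $s<t$. The Sturmfels simplices are the sets $\operatorname{conv}(z(I_1),\dots,z(I_r))$ for sorted collections of any size $r\ge1$.

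We do not assume that any of these families is a triangulation, or even that its members are simplices.

**Theorem 1** ([LP, Theorems 2.6 and 2.7, Lemma 2.5]). *The four families define the same unimodular triangulation of $\Delta$. More precisely:*

1. *The alcove simplices are the maximal faces of a unimodular triangulation $\mathcal T$ of $\Delta$.*
2. *The Stanley simplices are exactly the maximal faces of $\mathcal T$.*
3. *So are the circuit simplices. Every minimal circuit uses each label once. A minimal circuit with successive labels $w_1,\dots,w_d,n$ exists if and only if $w^{-1}$ has $k-1$ descents. It is then unique, and its convex hull is the closure of $\psi^{-1}(\nabla_w)$.*
4. *The Sturmfels simplices are exactly the nonempty faces of $\mathcal T$, of all dimensions.*

## 2. Previous work and what is new

Stanley [Sta] constructed his triangulation to explain why the normalized volume of $\Delta$ is an Eulerian number. Sturmfels [Stu, Ch. 14] obtained his from a Gröbner basis of a toric ideal. Lam and Postnikov introduced the circuit triangulation and proved that all four agree. They report related unpublished observations of Haase and Ziegler.

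Theirs is the only proof of the four-way statement that I know. Recent papers that use the sorted or circuit description take it from [LP]; see [PSTW, VP, J]. In particular, [J, §2] derives from that theorem a description of all faces equivalent to the chains used below.

Several ingredients are classical.

- The triangulation of $\mathbb R^d$ by chains in unit cubes is due to Freudenthal [F] and Kuhn [K].
- Its restriction to alcoved polytopes, including the hypersimplex in partial-sum coordinates, is standard [LP, §2.3; HPPS, §3].
- For a dilated simplex, the restriction is the edgewise subdivision. Edelsbrunner and Grayson [EG] describe it by "color schemes", which are sorted arrays. Brun and Römer [BR, §6] describe it by partial sums and walls. So the link between sorting and chains in Step 4 is implicit in that literature.

What is new here is the proof of the whole theorem from this one normal form, with no outside result. It compares with [LP] as follows.

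| Task | In [LP] | Here |
|---|---|---|
| Sorted collections triangulate $\Delta$ | Quoted from [Stu], which uses Gröbner bases | A consequence |
| Classify minimal circuits | A description by moving 1's, then a separate lemma on descents | The only linear relation among the $n$ edge vectors |
| Circuit = Stanley | Invert $\psi$ piecewise and follow the vertices one by one | No comparison needed |
| Circuit = Sturmfels | An interleaving argument; the extension of a sorted collection to a circuit is asserted | No comparison needed; the extension is proved |
| Stanley = alcove | Left as an exercise | Step 2, which also proves Stanley's theorem |

Step 1 below is classical and is included to keep the proof self-contained. A reader who knows the Freudenthal triangulation needs only Steps 2–4.

## 3. Proof of Theorem 1

Let $e_1,\dots,e_d$ be the unit vectors in the $z$-coordinates, and let $\mathbf 1$ be their sum. A **chain** is a nonempty sequence of distinct points $v_1,\dots,v_r\in\mathbb Z^d$ such that
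$$v_s-v_t\in\{0,1\}^d\quad\text{whenever } s<t .$$
Along a chain, every step lowers some coordinate, and each coordinate drops at most once, by $1$. Hence $r\le n$. The chains with $r=n$, which we call **full**, are exactly the sequences
$$a+\mathbf 1,\quad a+\mathbf 1-e_{w_1},\quad a+\mathbf 1-e_{w_1}-e_{w_2},\quad\dots,\quad a \qquad(a\in\mathbb Z^d,\ w\in S_d).\tag{$*$}$$
Every chain extends to a full one: lower the coordinates one at a time, and continue down to $v_1-\mathbf 1$.

### Step 1. Alcoves

A point lies on no wall exactly when the fractional parts of its coordinates are nonzero and distinct. So the complement of the walls is the disjoint union of the open convex sets $a+\nabla_w$, for $a\in\mathbb Z^d$ and $w\in S_d$. These sets are therefore the alcoves.

The points $(*)$ span a unimodular simplex, because their consecutive differences form a basis of $\mathbb Z^d$. The barycentric coordinates of $a+y$ in this simplex are
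$$y_{w_1},\quad y_{w_2}-y_{w_1},\quad\dots,\quad 1-y_{w_d},$$
so its interior is $a+\nabla_w$. Thus *the closed alcoves are the convex hulls of the full chains.*

Two closed alcoves $A,B$ meet in a common face, possibly empty. Indeed, $A\cap B$ is the part of either one that lies on all the walls separating their interiors. Since $\Delta$ is full-dimensional and bounded by walls, it is the union of the closed alcoves it contains. This proves (1).

Moreover, *the nonempty faces of $\mathcal T$ are exactly the convex hulls of the chains in $\Delta$.* One direction holds because a nonempty subsequence of a chain is a chain. Conversely, a chain in $\Delta$ extends to a full chain, so it spans a face $F$ of some closed alcove $B$. The barycentre of $F$ lies in a closed alcove $A\subseteq\Delta$. The common face $A\cap B$ contains this barycentre, hence all of $F$. So $F$ is a face of $A$.

### Step 2. Stanley's map

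Let $a\in\mathbb Z^d$ and $y\in\nabla_w$. Since $0<|y_i-y_{i-1}|<1$, the point $a+y$ lies in $C$ if and only if, for all $i\in[d]$,
$$a_i-a_{i-1}=\begin{cases}1&\text{if } y_{i-1}>y_i,\\ 0&\text{if } y_{i-1}<y_i.\end{cases}$$
The first case occurs exactly when $i-1$ is a descent of $w^{-1}$. So there is a unique solution $a=a(w)$, it depends only on $w$, and $a(w)_d$ is the number of descents of $w^{-1}$. Therefore
$$\psi^{-1}(\nabla_w)=C\cap(\mathbb Z^d+\nabla_w)=a(w)+\nabla_w ,$$
and these sets are all the alcoves in $C$. Such an alcove lies in $\Delta$ exactly when $a(w)_d=k-1$. This proves (2).

### Step 3. Circuits

An edge labelled $i\le d$ subtracts $e_i$ from $z$, and an edge labelled $n$ adds $\mathbf 1$. If a closed walk uses label $i$ exactly $m_i$ times, then
$$m_1e_1+\dots+m_de_d=m_n\mathbf 1,$$
so all the $m_i$ are equal. Hence every circuit has length at least $n$, and a circuit of length $n$ uses each label once. Start such a circuit so that its labels read $w_1,\dots,w_d,n$. Its vertices are then a full chain $(*)$.

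Conversely, every full chain in $\Delta$ closes up to a circuit of length $n$, and one exists by Step 1. So *the minimal circuits are the full chains in $\Delta$.* By Step 2, the chain $(*)$ lies in $\Delta$ exactly when $a=a(w)$ and $w^{-1}$ has $k-1$ descents. This proves (3).

### Step 4. Sorting

The word $i_1j_1i_2j_2\cdots i_kj_k$ is weakly increasing if and only if, for every $m\in[d]$, its letters that are at most $m$ form a prefix. These letters are the first $z(I)_m$ of the $i$'s and the first $z(J)_m$ of the $j$'s. They form a prefix exactly when $z(I)_m-z(J)_m$ is $0$ or $1$. Thus
$$(I,J)\text{ is sorted}\iff z(I)-z(J)\in\{0,1\}^d .$$
So *the sorted collections are the chains in $\Delta$.* With Step 1, this proves (4). ∎

**Example.** Take $k=2$, $n=6$ and $w=31245$.

| Subset $I$ | 13 | 14 | 24 | 34 | 35 | 36 |
|---|---|---|---|---|---|---|
| $z(I)$ | 11222 | 11122 | 01122 | 00122 | 00112 | 00111 |
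| Label of outgoing edge | 3 | 1 | 2 | 4 | 5 | 6 |

The rows show a sorted collection, its chain and its circuit. The last point is $a(w)=(0,0,1,1,1)$, and the alcove $\psi^{-1}(\nabla_w)$ is
$$0<z_3-1<z_1<z_2<z_4-1<z_5-1<1 .$$

## 4. All alcoved polytopes

The same proof gives the generalization stated in [LP, §3]. Now let $n\ge2$ and $k\ge1$ be arbitrary, and let $P\subset H$ be a $d$-dimensional polytope on which all $x_i\ge0$.

Identify a lattice point $x\in P$ with the $k$-element multiset containing $x_i$ copies of $i$. Define sorted collections and the directed graph on the lattice points of $P$ as before. For multisets $I$ and $J$, list their multiset union in weakly increasing order. Let $U$ and $V$ consist of the entries in odd and in even positions, respectively. Call $P$ *sort-closed* if $U,V\in P$ whenever $I,J\in P$.

**Theorem 2** ([LP, Theorem 3.1]). *The following are equivalent.*

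- *(a) $P$ is alcoved.*
- *(b) $P$ is sort-closed, and its sorted collections of size $n$ span the maximal simplices of a triangulation of $P$.*
- *(c) The circuits of length $n$ in $P$ span the maximal simplices of a triangulation of $P$.*

*When these hold, both triangulations are the triangulation of $P$ into alcoves.*

*Proof.* The computations in Steps 3 and 4 apply unchanged to multisets. So, for any $P$, the simplices in (b) and in (c) are the convex hulls of the full chains in $P$. These are the closed alcoves contained in $P$.

If $P$ is alcoved, they triangulate it, as in Step 1. Conversely, if they cover $P$, then the boundary of $P$ is covered by finitely many walls. Each facet then lies in a wall, so $P$ is alcoved.

It remains to show that an alcoved $P$ is sort-closed. Let $I,J\in P$, and let $p=(z(I)+z(J))/2\in P$. We have $z(U)+z(V)=2p$, and $(U,V)$ is sorted. Step 4 therefore gives $z(U)=\lceil p\rceil$ and $z(V)=\lfloor p\rfloor$, coordinatewise. An inequality $p_i\le p_j+c$ with $c\in\mathbb Z$ survives rounding both sides up or both sides down. Hence $U,V\in P$. ∎

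The volume formula [LP, Theorem 3.2] also follows. Let $P$ be alcoved, let $A_w$ be the closure of $a(w)+\nabla_w$, and put
$$P_w=\{t\in\mathbb R^d:t+A_w\subseteq P\}.$$
Each inequality $z_i-z_j\le c$ defining $P$ becomes $t_i-t_j\le c-\max_{A_w}(z_i-z_j)$, whose right side is an integer. So $P_w$ is alcoved, though possibly empty or of lower dimension. By Step 1, every closed alcove has normalized volume $1$ and equals $t+A_w$ for a unique pair $(t,w)\in\mathbb Z^d\times S_d$. Hence
$$\operatorname{Vol}(P)=\sum_{w\in S_d}|P_w\cap\mathbb Z^d| .$$
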